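\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\toBT}{\longrightarrow_{\mathrm{BT}}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathbb N}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\title{The Borel--Tukey order on sequential compositions\\ of Ramsey homogeneity relations}
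\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all parameters for which there is a Borel--Tukey morphism
\(\Hom^{r_1}_{m_1};\cdots;\Hom^{r_\ell}_{m_\ell}\toBT\Hom^s_n\),
solving a problem of Goto. With at least two colors throughout, a morphism exists if \(\sum_i(r_i-1)\ge s\) and does not exist if \(\sum_i(r_i-1)\le s-2\). In the remaining case we find the largest possible \(n\). In particular, for \(s\ge3\), homogeneity for \(s\)-tuples takes exactly \(s\) binary pair stages. The negative results allow arbitrary queries at every stage. We also classify the case in which the target is itself a sequential composition: a morphism exists exactly when the source splits into consecutive pieces, each having a morphism to the corresponding factor of the target.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

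Ramsey's theorem for large arities and many colors can be proved by applying simpler instances one after another. Borel--Tukey morphisms and sequential composition, as developed by Blass~\cite{Blass}, make it meaningful to ask which sequences of applications suffice.

Let \(\X=[\N]^\N\) be the space of infinite subsets of \(\N\), and identify \(k\in\N\) with \(\{0,\dots,k-1\}\). Let \(\Ccal^r_m\) be the space of colorings \([\N]^r\to m\). Arguments of a coloring are listed in increasing order. A set is \emph{almost homogeneous} if it is homogeneous after the removal of finitely many points. The relation \(\Hom^r_m\) has challenges \(c\in\Ccal^r_m\), and the correct responses to \(c\) are its almost homogeneous sets in \(\X\). We write \(e_A\) for the increasing enumeration of \(A\), and \(E<F\) when each point of \(E\) precedes each point of \(F\). ``Increasing'' always means strictly increasing.

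Mildenberger~\cite{Mil02} proved that there is no Borel morphism from \(\Hom^1_m\) to \(\Hom^1_n\) when \(m<n\). Goto~\cite{Goto} classified the Borel morphisms with a single stage. He also constructed morphisms to \(\Hom^3_2\) from \(\Hom^2_2;\Hom^2_2;\Hom^2_2\) and from \(\Hom^2_2;\Hom^2_3\), and to every \(\Hom^2_k\) from \(\Hom^2_2;\Hom^2_2\). His main negative result is
\[
 \Hom^2_k;\Hom^2_2\not\toBT\Hom^3_2 .
\]
He posed the problem of deciding this question for all finite compositions and all targets \(\Hom^s_n\). We solve that problem, and then allow composite targets as well.

A \emph{word} is a finite sequence \(w=((r_1,m_1),\dots,(r_\ell,m_\ell))\) with \(r_i\ge1\) and \(m_i\ge2\). Put \(\Hom(w)=\Hom^{r_1}_{m_1};\cdots;\Hom^{r_\ell}_{m_\ell}\). For \(A=(A_1,\dots,A_\ell)\in\X^\ell\), the notations \(A_{<i}\) and \(A_{\le i}\) denote initial subtuples. A \emph{query system} for \(w\) consists of arbitrary maps
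\[
 \alpha_i:\X^{i-1}\to\Ccal^{r_i}_{m_i}\qquad(1\le i\le\ell).
\]
A tuple \(A\) is \emph{valid} if each \(A_i\) is almost homogeneous for \(\alpha_i(A_{<i})\). A response map \(\Gamma:\X^\ell\to\X\) \emph{solves} \(c\in\Ccal^s_n\) if, for some query system, \(\Gamma(A)\) is almost homogeneous for \(c\) whenever \(A\) is valid. We write \(\Hom(w)\toBT\Hom^s_n\) if one Borel \(\Gamma\) solves every \(c\) by queries that are jointly Borel in \((c,A_{<i})\).

Call stage \(i\) \emph{unary} if \(r_i=1\). Let \(j\) be the last nonunary stage, if there is one, and define
\[
 \|w\|=\sum_{i=1}^\ell(r_i-1),\qquad
 \kappa(w)=
 \begin{cases}
  m_1\cdots m_\ell,&\text{all stages are unary},\\
  m_j-1,&r_j=2\text{ and some earlier stage is nonunary},\\
  m_j,&\text{otherwise}.
 \end{cases}
\]
For the empty word these values are \(0\) and \(1\).

\begin{theorem}\label{thm:main}
For every word \(w\) and all \(s\ge1\), \(n\ge2\), the following are equivalent.
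\begin{enumerate}
\item \(\Hom(w)\toBT\Hom^s_n\).
\item Some Borel map \(\Gamma:\X^\ell\to\X\) solves every \(c\in\Ccal^s_n\).
\item Either \(\|w\|\ge s\), or \(\|w\|=s-1\) and \(n\le\kappa(w)\).
\end{enumerate}
\end{theorem}

One-color relations add no further cases. A one-color stage can be deleted by fixing its response, and a one-color target is trivial.

Now let \(w'=((s_1,n_1),\dots,(s_k,n_k))\) be a nonempty word. A challenge for \(\Hom(w')\) is a query system \(c=(c_1,\dots,c_k)\) for \(w'\). It is \emph{Borel} if every \(c_j\) is Borel. A map \(\Gamma:\X^\ell\to\X^k\) \emph{solves} \(c\) if, for some query system for \(w\), it sends valid tuples to tuples valid for \(c\).

\begin{theorem}\label{thm:composite}
The following are equivalent.
\begin{enumerate}
\item Some Borel map \(\Gamma:\X^\ell\to\X^k\) solves every Borel challenge for \(\Hom(w')\).
\item The word \(w\) is a concatenation \(w_1\cdots w_k\) with \(\Hom(w_j)\toBT\Hom^{s_j}_{n_j}\) for all \(j\).
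\end{enumerate}
\end{theorem}

Under (2), a morphism is obtained by running the \(k\) Borel--Tukey morphisms in turn. Condition (1), in contrast, demands no regularity of the queries. Morphisms that are Borel only on the response side were studied by Mildenberger~\cite{Mil99}. Some regularity of \(\Gamma\) is necessary: under CH, a theorem of Yiparaki gives an unrestricted morphism from \(\Hom^1_2\) to every \(\Hom^s_n\); see \cite[Section~2]{Blass}.

Our positive reductions extend the constructions of \cite{Goto}, and our normalization starts from Goto's compact extension, rank trimming and Mathias uniformization. His separations in higher arities go through computability theory and need a Borel first query. Ours use a pigeonhole argument on the levels of a tree, in a form that can be repeated at every stage. Coloring a pair by the level at which it separates is also the idea of the example in \cite{HMTU} that distinguishes two colors from three for Ramsey properties of ideals.

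\section{Normalization lemmas}\label{sec:normal}

The aim of this section is to describe a Borel response map by one block sequence and one family of finite sets for each stage.

A \emph{block sequence} is a sequence \(P=(P_0<P_1<\cdots)\) of nonempty finite subsets of \(\N\). Put \(P[A]=\bigcup_{k\in A}P_k\). The space of block sequences carries the product of the discrete topologies. A \emph{substitution} is a map \(\rho:\X^\ell\to\X^\ell\) of the form
\[
 \rho(A)_i=E_i\cup u_i[A_i],
\]
where the finite set \(E_i\) and the increasing map \(u_i:\N\to\N\) are Borel functions of \(A_{<i}\). Substitutions are closed under composition. Pulling the query \(\alpha_i(\rho(A)_{<i})\) back along \(u_i\) shows, for simple and composite targets alike, that
\begin{equation}\label{eq:subst}
 \Gamma\text{ solves }c\quad\Longrightarrow\quad\Gamma\circ\rho\text{ solves }c .
\end{equation}

We use two classical theorems. By Galvin--Prikry~\cite{GP}, a Borel map from \([H]^\N\) to a finite set is constant on \([H']^\N\) for some infinite \(H'\subseteq H\). By Mathias~\cite{Mathias}, every infinite subset of a Mathias real over a transitive model of enough of ZFC is again a Mathias real over that model. The first lemma is a version of \cite[Lemma~6.2]{Goto}.

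\begin{lemma}\label{lem:unif}
Let \(R\subseteq\X\times\N^\N\) be coanalytic, and suppose that Mathias forcing forces \(\forall A\,\exists z\,R(A,z)\). There are an increasing \(u\) and a Borel \(f:\X\to\N^\N\) with \(R(u[A],f(A))\) for all \(A\in\X\).
\end{lemma}
\begin{proof}
By reflection, take a countable transitive model \(M\) of enough of ZFC containing a code for \(R\) and a name \(\dot z\) that is forced, in \(M\), to be a witness for the Mathias real. Let \(H\) be a Mathias real over \(M\). Every \(B\in[H]^\N\) is one too, so \(R(B,\dot z^B)\) holds in \(M[B]\). It is true by coanalytic absoluteness. Since \(M\) is countable, \(B\mapsto\dot z^B\) is Borel. Take \(u=e_H\) and \(f(A)=\dot z^{u[A]}\).
\end{proof}

In our applications \(z\) codes finitely many Borel maps. The set of codes is coanalytic, and on this set evaluation is given by an analytic relation. Hence it is coanalytic to say that \(z\) is a code whose maps satisfy a given coanalytic condition at all arguments. Also, a Borel family of codes defines jointly Borel maps, since their graphs are analytic. We prove Lemma~\ref{lem:finite} and Proposition~\ref{prop:tower} by induction on \(\ell\), simultaneously in the universe and in all its set-generic extensions. The forcing hypothesis of Lemma~\ref{lem:unif} is then supplied by the induction hypothesis.

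\begin{lemma}[Finite dependence]\label{lem:finite}
Let \(\Phi:\X^\ell\to\prod_kK_k\) be Borel, with every \(K_k\) finite. There is a substitution \(\rho\) such that, for every \(k\), the value \(\Phi(\rho(A))(k)\) depends only on \((A_1\cap k,\dots,A_\ell\cap k)\).
\end{lemma}
\begin{proof}
The case \(\ell=0\) is trivial. For \(\ell=1\), choose infinite sets \(H_0\supseteq H_1\supseteq\cdots\) with increasing minima \(u(k)=\min H_k\). By Galvin--Prikry, we can arrange that \(B\mapsto\Phi(u[E]\cup B)(k)\) is constant on \([H_k]^\N\) for each \(E\subseteq k\). Then \(\rho(A)=u[A]\) works.

Suppose \(\Phi\) has variables \((A,B)\in\X\times\X^\ell\). For each \(A\), the induction hypothesis gives a substitution for \(\Phi(A,\cdot)\), together with tables \(\mathcal P(k)^\ell\to K_k\) computing its coordinates. By Lemma~\ref{lem:unif} there are an increasing \(u\), and substitutions \(\rho^A\) and tables \(T^A_k\) that are Borel in \(A\), with
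\[
 \Phi(u[A],\rho^A(B))(k)=T^A_k(B_1\cap k,\dots,B_\ell\cap k).
\]
For each \(k\) there are finitely many tables. The case \(\ell=1\) therefore gives an increasing \(u'\) such that \(T_k^{u'[A]}\) depends only on \(A\cap k\). Put \(\rho(A,B)=(u[u'[A]],\rho^{u'[A]}(B))\).
\end{proof}

\begin{corollary}\label{cor:constant}
A Borel map \(\varphi:\X^\ell\to\N\) becomes constant after a substitution.
\end{corollary}
\begin{proof}
Apply the lemma to the characteristic function of \(\{\varphi(A)\}\). Fix \(A\), put \(k=\varphi(\rho(A))\), and compose \(\rho\) with the substitution \(B_i\mapsto(A_i\cap k)\cup(k+B_i)\).
\end{proof}

\begin{lemma}[Support]\label{lem:support}
If \(\ell\ge1\) and \(\Gamma:\X^\ell\to\X\) is Borel, there are a substitution \(\rho\) and a block sequence \(P\) such that \(\Gamma(\rho(A))\cap P[A_1]\) is infinite for all \(A\).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, we may assume that \(\Gamma\) extends to a map \(F:\mathcal P(\N)^\ell\to\mathcal P(\N)\) such that \(F(D)\cap k\) depends only on \((D_i\cap k)_i\). Following \cite[Lemma~2.2]{Goto}, put
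\[
 G(D)=\{z\in F(D):|F(D)\cap z|\in D_1\}.
\]
The map \(G\) has the same dependence property, \(|G(D)|\le|D_1|\), and \(G(A)\) is an infinite subset of \(\Gamma(A)\) for \(A\in\X^\ell\).

Let \(u(0)=0\). Choose \(u(k+1)>u(k)\) so that \(G(D)\subseteq u(k+1)\) whenever all \(D_i\subseteq[0,u(k)]\). Put \(P_k=[u(k),u(k+1))\). Suppose all \(D_i\subseteq u[A_1]\) and \(k\notin A_1\). Then the truncations \(D'_i=D_i\cap u(k+1)\) lie in \(\{u(0),\dots,u(k-1)\}\), so \(G(D')\subseteq u(k)\). Hence \(G(D)\cap P_k=G(D')\cap P_k=\varnothing\). This shows \(G(D)\subseteq P[A_1]\). Take \(\rho(A)_1=u[A_1]\) and \(\rho(A)_i=u[e_{A_1}[A_i]]\) for \(i>1\).
\end{proof}

A \emph{bar} is a family \(\Bcal\) of nonempty finite sets that contains an initial segment of every infinite set. The pullback of a bar along an increasing map is a bar. A nonempty finite set \(F\) is a \emph{segment} of \(A\) if \(F=A\cap[\min F,\max F]\).

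\begin{lemma}\label{lem:bar}
Let \(P\) be a block sequence. Let \(\beta\) be a Borel map from \(\X\) to block sequences such that all blocks of \(\beta(A)\) lie in \(P[A]\). There are an increasing \(u\) and a bar \(\Bcal\) such that \(P[u[F]]\) contains a block of \(\beta(u[A])\) whenever \(F\in\Bcal\) is a segment of \(A\in\X\).
\end{lemma}
\begin{proof}
Apply the case \(\ell=1\) of the proof of Lemma~\ref{lem:finite} to the truth values of the countably many statements \(\beta(A)_k=E\). This gives \(u\) such that \(A\mapsto\beta(u[A])\) is continuous. Let \(\Bcal\) consist of all \(F\) with the required property. Given \(B\in\X\) and \(E\subseteq\min B\), some block of \(\beta(u[E\cup B])\) avoids the finite set \(P[u[E]]\), and so lies in \(P[u[B]]\). There are finitely many such \(E\). By continuity, all sufficiently long initial segments of \(B\) belong to \(\Bcal\).
\end{proof}

Fix \(\mu\ge2\) bounding the numbers \(m_i\) of the source word. A finite set \(G\) is \emph{\(k\)-rich} for \(\Bcal\) if, for any colorings \(G\to k\) and \([G]^2\to\mu\), some \(F\in\Bcal\) with \(F\subseteq G\) is homogeneous for both. We record two facts.

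First, for all \(N\) and \(k\), some interval \([N,N')\) is \(k\)-rich. Otherwise K\"onig's lemma gives two colorings on \([N,\infty)\) with no common homogeneous member of \(\Bcal\), contrary to Ramsey's theorem. Second, if a \(kk'\)-rich set is partitioned into at most \(k\) classes, some class is \(k'\)-rich. Otherwise we could combine bad colorings of the classes, recording the class of each point in its color.

Put \(N_0=0\), and let \(N_{k+1}\) be least such that
\begin{equation}\label{eq:rich}
 I_k=[N_k,N_{k+1})\quad\text{is }\mu^{N_k+\mu}\text{-rich for }\Bcal .
\end{equation}
The \emph{envelope} of \((P,\Bcal)\) is the block sequence \((P[I_k])_k\). It is computed from \((P,\Bcal)\) by a Borel map.

\begin{definition}\label{def:tower}
A \emph{tower} for \(\Gamma:\X^\ell\to\X\) consists of a substitution \(\rho\), block sequences \(P^i\) and bars \(\Bcal^i\) that are Borel functions of \(A_{<i}\) for \(1\le i\le\ell\), and a block sequence \(Q^{\ell+1}\) that is a Borel function of \(A\). For \(i\le\ell\), let \(Q^i\) be the envelope of \((P^i,\Bcal^i)\). We require, for all \(A\in\X^\ell\):
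\begin{enumerate}[label=(T\arabic*)]
\item If \(F\in\Bcal^i\) is a segment of \(A_i\), then \(P^i[F]\) contains a block of \(Q^{i+1}\).
\item The blocks of \(Q^{\ell+1}\) have two points each. Their union lies in \(\Gamma(\rho(A))\) and meets each block of each \(P^i\) in at most one point.
\end{enumerate}
The sequence \(Q^1\), which does not depend on \(A\), is the \emph{base} of the tower.
\end{definition}

\begin{proposition}[Tower normal form]\label{prop:tower}
Every Borel \(\Gamma:\X^\ell\to\X\) has a tower.
\end{proposition}
\begin{proof}
For \(\ell=0\), split the set \(\Gamma\) into consecutive pairs. Suppose \(\Gamma\) has variables \((A,B)\in\X\times\X^\ell\), and take \(\rho_0,P\) from Lemma~\ref{lem:support}. Let \(\Gamma'(A,B)\) consist of the least points of the nonempty sets \(\Gamma(\rho_0(A,B))\cap P_k\), \(k\in A\). It suffices to find a tower for \(\Gamma'\).

Fix \(A\) and put \(e=e_{P[A]}\). Take a tower for \(B\mapsto e^{-1}[\Gamma'(A,B)]\) and apply \(e\) to all its blocks. The result is a tower for \(\Gamma'(A,\cdot)\) all of whose blocks lie in \(P[A]\). Being a code for such a tower is a coanalytic condition. Lemma~\ref{lem:unif} gives an increasing \(u\) and a Borel family of towers \(\mathcal T_A\) for \(\Gamma'(u[A],\cdot)\), with blocks in \(P[u[A]]\).

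Apply Lemma~\ref{lem:bar} to \((P_{u(k)})_k\) and the map sending \(A\) to the base of \(\mathcal T_A\), obtaining \(u'\) and \(\Bcal\). Put \(P^1_k=P_{u(u'(k))}\) and \(\Bcal^1=\Bcal\). Use \(A\mapsto u[u'[A]]\) as the first coordinate of the substitution, and take all the remaining data from \(\mathcal T_{u'[A]}\). At the first stage, (T1) is the conclusion of Lemma~\ref{lem:bar} and (T2) follows from the definition of \(\Gamma'\). At later stages both conditions are inherited.
\end{proof}

\section{The positive reductions}\label{sec:positive}

We prove (3)\(\Rightarrow\)(1) in Theorem~\ref{thm:main}, using the continuous response
\[
 \Gamma(A)=(e_{A_1}\circ\cdots\circ e_{A_\ell})[\N].
\]
Thus each stage poses a coloring on the current set \(B\), pulled back along \(e_B\), and replaces \(B\) by an infinite almost homogeneous subset. An unused stage poses a constant coloring.

Fix \(c\in\Ccal^s_n\). Given \(f:\N\to\N\), a pair \(x<y\) is \emph{close} if \(y<f(x)\), and a set is \emph{\(f\)-sparse} if it has no close pair. A \emph{state of arity \(t\)}, where \(1\le t\le s\), is a triple \((B,b,f)\) with \(B\in\X\), \(b\in\Ccal^t_n\), and
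\[
 c(x_1,\dots,x_s)=b(x_1,\dots,x_t)\quad\text{for all \(f\)-sparse }x\in[B]^s .
\]
The initial state is \((\N,c,0)\). Shrinking \(B\) preserves states.

The next lemma extends Goto's lexicographic query to higher arities. The convergence it produces is that of the topological Ramsey theorem; see \cite[Appendix~A]{BMN}.

\begin{lemma}\label{lem:limit}
If \(2\le r\le t\), one binary query of arity \(r\) turns a state of arity \(t\) into a state of arity \(t-r+1\).
\end{lemma}
\begin{proof}
Enumerate \([\N]^{t-r+1}\) as \((x^k)_k\). For \(y\in[B]^{r-1}\), put
\[
 g(y)=\sum_{k:\,x^k<y}b(x^k\cup y)\,(n+1)^{-k}.
\]
Give \(y_1<\cdots<y_r\) color \(0\) if \(g(y_1,\dots,y_{r-1})\le g(y_2,\dots,y_r)\), and color \(1\) otherwise. Let \(B'\) be a valid response. Suppose that a tail of \(B'\) has color \(0\). Sliding a window along \(y\cup y'\) gives \(g(y)\le g(y')\) whenever \(y<y'\) lie in this tail. Hence, as \(\min y\to\infty\) in \(B'\), the value \(g(y)\) converges to its supremum over the tail. For color \(1\) it converges to the infimum.

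Expansion in base \(n+1\) embeds \(n^\N\) homeomorphically in \(\mathbb R\). So for each \(x\), the value \(b(x\cup y)\) equals some \(b'(x)\) for all \(y\in[B']^{r-1}\) with large minimum. Let \(f'(z)\ge f(z)\) be the least bound on \(\min y\) that suffices for all \(x\) with \(\max x=z\). Then \((B',b',f')\) is a state. If we assign the value \(0\) to limits and bounds that do not exist, then \(b',f'\) are Borel in the data for all responses.
\end{proof}

\begin{lemma}\label{lem:finish}
Let \(r,m\ge2\). From a state of arity \(t\), one query in \(\Ccal^r_m\) yields an almost homogeneous set for \(c\) in each of these cases:
\[
 \text{(a) }t<r;\qquad\text{(b) }t=r=2\text{ and }n<m;\qquad\text{(c) }t=r\ge3\text{ and }n\le m .
\]
\end{lemma}
\begin{proof}
It suffices to make a tail of the response \(f\)-sparse and \(b\)-homogeneous.

(a) Give an \(r\)-set color \(0\) if it is \(f\)-sparse and \(b\)-homogeneous, and color \(1\) otherwise. By Ramsey's theorem, an infinite homogeneous set has color \(0\), so it is \(f\)-sparse. Two of its \(t\)-subsets that differ in one point lie in a common \(r\)-set. Hence it is \(b\)-homogeneous.

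(b) Give close pairs the color \(n\), and use \(b\) on the other pairs. No infinite set is homogeneous in color \(n\).

(c) Use the query
\[
 d(x_1,\dots,x_r)=
 \begin{cases}
  0,&(x_1,x_2)\text{ is close and }(x_2,x_3)\text{ is not},\\
  1,&(x_2,x_3)\text{ is close and }(x_1,x_2)\text{ is not},\\
  b(x_1,\dots,x_r),&\text{otherwise}.
 \end{cases}
\]
Let \(H\) be infinite and \(d\)-homogeneous, with least point \(a\). Suppose \(H\) has a close pair \(x<y\) with \(x>\max(a,f(a))\). An \(r\)-set beginning with \(a,x,y\) has color \(1\). One beginning with \(x,y,z\), for large \(z\), has color \(0\). This is impossible, so a tail of \(H\) is \(f\)-sparse, and there \(d=b\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (3)\(\Rightarrow\)(1)]
Suppose \(\|w\|\ge s\). Apply Lemma~\ref{lem:limit} at the nonunary stages as long as \(t\ge r_i\). The arity stays positive, so some nonunary stage is reached with \(t<r_i\). Use Lemma~\ref{lem:finish}(a) there.

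Suppose \(\|w\|=s-1\) and \(n\le\kappa(w)\). If all stages are unary, inject \(n\) into \(m_1\times\cdots\times m_\ell\) and ask for the \(i\)-th coordinate of \(c\) at stage \(i\). If exactly one stage is nonunary, pose \(c\) there. Otherwise apply Lemma~\ref{lem:limit} at every nonunary stage before the last one, \(j\). This leaves a state of arity \(r_j\), and Lemma~\ref{lem:finish}(b) or (c) applies.
\end{proof}

\section{Combinatorics of one stage}\label{sec:comb}

We construct colorings that keep a prescribed pattern on some homogeneous set of any given query. For a coloring \(d\) and a bar \(\Bcal\), an \emph{answer} is a sequence \(F_0<F_1<\cdots\) in \(\Bcal\) whose union is \(d\)-homogeneous.

\subsection{Two operations on colorings}

In this subsection identify \(\N\) with the tree \(\N^{<\N}\) by a fixed bijection. The symbol \(<\) retains its meaning on \(\N\). A set is \emph{dense above} a node \(\sigma\) if every extension of \(\sigma\) has an extension in the set. If such a set is split into finitely many parts, some part is dense above an extension of \(\sigma\). Put \(\lambda(x,y)=i\) if \(y\) extends \(x^\frown i\), and \(\lambda(x,y)=0\) if there is no such \(i\).

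\begin{lemma}\label{lem:labels}
For each finite \(E\subseteq\N\), let \(f_E\) be a finite coloring of \(\N\). There are \(v_0<v_1<\cdots\) such that \(\lambda(v_i,v_j)=i\) for \(i<j\), and \(f_{\{v_0,\dots,v_i\}}\) is constant on \(\{v_j:j>i\}\) for each \(i\).
\end{lemma}
\begin{proof}
Start with \(D_0=\N\), which is dense above the root \(\sigma_0\). Given \(D_i\) dense above \(\sigma_i\), choose \(v_i\in D_i\) extending \(\sigma_i\) and larger than the earlier points. The extensions of \(v_i^\frown i\) in \(D_i\) are dense above \(v_i^\frown i\). Split them according to \(f_{\{v_0,\dots,v_i\}}\), and let \(D_{i+1}\) be a part that is dense above some \(\sigma_{i+1}\).
\end{proof}

For \(b\in\Ccal^t_n\), define \(b^+\in\Ccal^{t+1}_n\) by
\[
 b^+(x_0,\dots,x_t)=b\bigl(\lambda(x_0,x_t),\dots,\lambda(x_{t-1},x_t)\bigr)
\]
if these labels increase, and by \(0\) otherwise. Along any sequence given by Lemma~\ref{lem:labels},
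\begin{equation}\label{eq:plus}
 b^+(v_{j_0},\dots,v_{j_t})=b(j_0,\dots,j_{t-1}).
\end{equation}
Write \(b^{+k}\) for the \(k\)-fold iterate. The next lemma adapts the Erd\H os--Rado construction of end-homogeneous sets.

\begin{lemma}\label{lem:stepdown}
For \(r\ge2\) and \(d\in\Ccal^r_m\), there are an increasing \(u\) and \(d'\in\Ccal^2_m\) such that, for all \(b\in\Ccal^t_n\) and all increasing tuples,
\[
 d(u(j_1),\dots,u(j_r))=d'(j_1,j_2),\qquad
 b^{+(r-2)}(u(j_1),\dots,u(j_{t+r-2}))=b(j_1,\dots,j_t).
\]
\end{lemma}
\begin{proof}
For \(r=2\) take the identity. For \(r>2\), apply Lemma~\ref{lem:labels} with \(f_E(y)=(d(x\cup\{y\}))_{x\in[E]^{r-1}}\) for \(y>E\). Then \(d(v_{j_1},\dots,v_{j_r})\) does not depend on \(j_r\). Use \eqref{eq:plus} and induction on \(r\).
\end{proof}

\begin{lemma}\label{lem:star}
For \(t\ge2\) and \(b\in\Ccal^t_n\) there is \(b^*\in\Ccal^t_n\) with the following property. For every finite coloring of \(\N\), one color class contains infinite sets \(J_0,J_1,\dots\) such that
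\[
 b^*(j_1,\dots,j_t)=b(k_1,\dots,k_t)
\]
whenever \(j_1<\cdots<j_t\), \(k_1<\cdots<k_t\), and \(j_i\in J_{k_i}\).
\end{lemma}
\begin{proof}
Use the displayed formula as the definition if, for some node \(\sigma\) and some \(k_1<\cdots<k_t\), each \(j_i\) extends \(\sigma^\frown k_i\). These data are unique because \(t\ge2\). Use the value \(0\) otherwise. Given a finite coloring, take a class dense above some \(\sigma\), and let \(J_k\) consist of its members extending \(\sigma^\frown k\).
\end{proof}

\subsection{Two levels of the same color}

Fix \(h\ge2\). We now identify \(\N\) with \(V=\N^h\), which gives \(V\) an order \(<\) of type \(\omega\). For distinct \(x,y\in V\), put
\[
 \Delta_h(x,y)=\min\{p<h:x_p\ne y_p\}.
\]
Thus \(\Delta_h\in\Ccal^2_h\). An answer has \emph{type \((p,q)\)}, where \(p<q<h\), if \(\Delta_h=q\) on pairs from one block and \(\Delta_h=p\) on pairs from different blocks.

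A \emph{branching system} assigns a nonprincipal ultrafilter \(\Wcal_\sigma\) on \(\N\) to each \(\sigma\in\N^{<h}\). It determines ultrafilters on \(V\): for \(x\in V\), let \(\Rcal_x\) be principal at \(x\), and for \(|\sigma|<h\) let
\[
 X\in\Rcal_\sigma\quad\Longleftrightarrow\quad\{v:X\in\Rcal_{\sigma^\frown v}\}\in\Wcal_\sigma .
\]
If \(X\in\Rcal_\sigma\), then \(X\in\Rcal_\tau\) for some extension \(\tau\) of any prescribed length between \(|\sigma|\) and \(h\). If \(x\) extends \(\sigma\) and \(|\sigma|=p<h\), then \(\Rcal_\sigma\)-almost every \(y\) extends \(\sigma\) and satisfies \(y>x\) and \(\Delta_h(x,y)=p\).

\begin{lemma}\label{lem:onelevel}
Let \(|\sigma|\le p<h\) and \(X\in\Rcal_\sigma\), and let \(Z_x\in\Rcal_{x\restr p}\) for each \(x\in X\). There is an infinite set \(Y\subseteq X\) of extensions of \(\sigma\) such that \(\Delta_h(x,y)=p\) and \(y\in Z_x\) for all \(x<y\) in \(Y\).
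\end{lemma}
\begin{proof}
Extend \(\sigma\) to \(\tau\) of length \(p\) with \(X\in\Rcal_\tau\). Choose extensions of \(\tau\) one at a time. Each choice has to meet only finitely many members of \(\Rcal_\tau\).
\end{proof}

View \(d\in\Ccal^2_m\) as a symmetric function on \(V\), with \(d(x,x)=0\). Its \emph{limit colors} are
\begin{equation}\label{eq:eps}
 \varepsilon_p(x)=\lim_{y\to\Rcal_{x\restr p}}d(x,y)\qquad(p<h).
\end{equation}

\begin{lemma}\label{lem:twolevel}
Let \(p<q<h\), \(\sigma\in\N^p\), \(\delta<m\), and \(X=\{x:\varepsilon_p(x)=\varepsilon_q(x)=\delta\}\). For a finite set \(E\subseteq X\) of extensions of \(\sigma\), put
\[
 X_E=\{y\in X:y>E\text{ and }d(x,y)=\delta\text{ for all }x\in E\}.
\]
Let \(S_0,S_1,\dots\subseteq\N\). Suppose that, for all such \(E\) and all \(k\), infinitely many \(v\in S_k\) satisfy \(X_E\in\Rcal_{\sigma^\frown v}\). Then for every bar there are an answer \((F_k)_k\) of type \((p,q)\) and an increasing sequence \(a_k\in S_k\) such that all points of \(F_k\) extend \(\sigma^\frown a_k\).

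If \(X\in\Rcal_\sigma\), the hypothesis holds with \(S_k=\N\).
\end{lemma}
\begin{proof}
At step \(k\), let \(E\) be the union of the earlier blocks. Choose a large \(a_k\in S_k\) with \(X_E\in\Rcal_{\sigma^\frown a_k}\). Apply Lemma~\ref{lem:onelevel} at level \(q\) to the node \(\sigma^\frown a_k\), the set \(X_E\), and the sets \(Z_x=\{y:d(x,y)=\delta\}\). Let \(F_k\) be an initial segment of the resulting set that belongs to the bar. All pairs in \(\bigcup_kF_k\) then have color \(\delta\). For the last assertion, each \(x\in E\) has \(x\restr p=\sigma\) and \(\varepsilon_p(x)=\delta\). Hence \(X\in\Rcal_\sigma\) implies \(X_E\in\Rcal_\sigma\).
\end{proof}

With \(m+1\) levels, two of the limit colors must agree. We choose the branching system so that the upper of these levels retains a prescribed coloring, whichever level it turns out to be.

\begin{proposition}\label{prop:pair}
Let \(h=m+1\), \(t\ge2\), \(b\in\Ccal^t_n\), and \(d\in\Ccal^2_m\). For every bar there is an answer \((F_k)_k\) of some type \((p,q)\) with the following property. If \(k_0<\cdots<k_t\) and \(x^i\in F_{k_i}\), then \(x^0_p<\cdots<x^t_p\) and
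\begin{equation}\label{eq:pair}
 (b^*)^+(x^0_p,\dots,x^t_p)=b(k_0,\dots,k_{t-1}).
\end{equation}
\end{proposition}
\begin{proof}
Define a branching system by downward recursion on \(p=|\sigma|\). When we reach \(\sigma\), the ultrafilters \(\Rcal_{\sigma^\frown v}\) and the functions \(\varepsilon_q\), \(q>p\), are known. For \(x\in V\) extending \(\sigma\), put
\[
 D_x(v)=\lim_{y\to\Rcal_{\sigma^\frown v}}d(x,y).
\]
Enumerate these countably many colorings, and apply Lemma~\ref{lem:labels} with \(f_E\) listing the first \(|E|\) of them. We obtain a sequence \((v^\sigma_j)_j\) satisfying \eqref{eq:plus}, along which every \(D_x\) is eventually constant. Call the eventual value \(\varepsilon_p(x)\).

Color \(j\in\N\) by the vector
\[
 \Bigl(\lim_{x\to\Rcal_{\sigma^\frown v^\sigma_j}}\varepsilon_q(x)\Bigr)_{p\le q<h}.
\]
Lemma~\ref{lem:star} gives sets \(J^\sigma_k\) on whose union this vector is constant. Let \(\Wcal_\sigma\) be a nonprincipal ultrafilter containing \(\{v^\sigma_j:j\in\bigcup_kJ^\sigma_k\}\). Then \(\varepsilon_p\) agrees with \eqref{eq:eps}, and
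\begin{equation}\label{eq:uniform}
 \lim_{x\to\Rcal_{\sigma^\frown v^\sigma_j}}\varepsilon_q(x)=\lim_{x\to\Rcal_\sigma}\varepsilon_q(x)
 \qquad(p\le q<h,\ j\in J^\sigma_k).
\end{equation}

Among the \(m+1\) colors \(\lim_{x\to\Rcal_\varnothing}\varepsilon_p(x)\), two coincide. Say that those at \(p<q\) equal \(\delta\). The set \(X=\{x:\varepsilon_p(x)=\varepsilon_q(x)=\delta\}\) is in \(\Rcal_\varnothing\), hence in \(\Rcal_\sigma\) for some \(\sigma\) of length \(p\). Put \(S_k=\{v^\sigma_j:j\in J^\sigma_k\}\). By \eqref{eq:uniform}, \(X\in\Rcal_{\sigma^\frown v}\) for every \(v\in S_k\). For each \(x\in X\) extending \(\sigma\), we have \(D_x(v)=\delta\) for all but finitely many \(v\in S_k\). Also \(\Rcal_{\sigma^\frown v}\) is nonprincipal, since \(p+1<h\). Thus Lemma~\ref{lem:twolevel} applies.

The points of the resulting block \(F_k\) have \(p\)-th coordinate \(v^\sigma_{j_k}\), where \(j_k\in J^\sigma_k\) increases with \(k\). By \eqref{eq:plus} and Lemma~\ref{lem:star}, the left side of \eqref{eq:pair} equals \(b^*(j_{k_0},\dots,j_{k_{t-1}})=b(k_0,\dots,k_{t-1})\).
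\end{proof}

\section{Complete classification for a single target}\label{sec:negative}

We now pass the patterns of Section~\ref{sec:comb} through a tower.

\subsection{Reduction setup}

Fix \(c\in\Ccal^s_n\). A block sequence \(Q\) \emph{carries} \(b\in\Ccal^t_n\) if \(t\le s\) and
\[
 c(z_1,\dots,z_s)=b(k_1,\dots,k_t)\qquad(k_1<\cdots<k_s,\ z_i\in Q_{k_i}).
\]
It is \emph{spoiled over} a block sequence \(P\) if no almost homogeneous set for \(c\) meets every block of \(P\) in at most one point and infinitely many blocks of \(Q\) in at least two points. A \emph{shrinking} of \(Q\) replaces each block by a nonempty subset. Both properties pass to shrinkings, and being spoiled also passes to subsequences.

Given \((P,\Bcal)\), the \emph{trace} of an answer \((F_k)_k\) is the block sequence \((P[F_k])_k\).

\subsection{Passing one stage}

Throughout this subsection, \(Q\) is a subsequence of the envelope of \((P,\Bcal)\), and \(d\in\Ccal^r_m\) is arbitrary, with \(2\le m\le\mu\). We renumber the relevant intervals from \eqref{eq:rich} so that \(Q_k=P[I_k]\).

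\begin{lemma}[Unary stages]\label{lem:unary}
If \(r=1\), there is \(\chi:\N\to m\) such that, for every infinite \(\chi\)-homogeneous \(Y\), some answer has a trace that is a shrinking of \((Q_k)_{k\in Y}\). If \(Q\) carries \(b^*\), then \(Y\) can be chosen so that this trace carries \(b\).
\end{lemma}
\begin{proof}
By richness, \(I_k\) contains a member of \(\Bcal\) on which \(d\) has a constant value \(\chi(k)\). Those with \(k\in Y\) form the answer. For the last assertion apply Lemma~\ref{lem:star} to \(\chi\), and take \(Y=\{j_0<j_1<\cdots\}\) with \(j_k\in J_k\).
\end{proof}

\begin{lemma}[Nonunary stages]\label{lem:nonunary}
Let \(r\ge2\).
\begin{enumerate}
\item For \(t\ge2\) and \(b\in\Ccal^t_n\) there is \(a\in\Ccal^{t+r-1}_n\), depending only on \(b,r,m\), such that if \(Q\) carries \(a\), then some answer has a trace that carries \(b\) and is spoiled over \(P\).
\item If \(n>m\) and \(Q\) carries \(\Delta_{m+1}^{+(r-2)}\), then some answer has a trace that is spoiled over \(P\).
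\end{enumerate}
\end{lemma}
\begin{proof}
Write \(\Delta=\Delta_{m+1}\). For \(x^0<\cdots<x^t\) in \(V=\N^{m+1}\), put
\[
 a_0(x^0,\dots,x^t)=
 \begin{cases}
  0,&\Delta(x^0,x^1)<\Delta(x^1,x^2),\\
  1,&\Delta(x^0,x^1)>\Delta(x^1,x^2),\\
  (b^*)^+(x^0_p,\dots,x^t_p),&\Delta(x^0,x^1)=\Delta(x^1,x^2)=p.
 \end{cases}
\]
In the last case use \(0\) if the displayed coordinates do not increase. For (1), let \(a=a_0^{+(r-2)}\).

Pull \(d\) back along \(k\mapsto\min I_k\) and apply Lemma~\ref{lem:stepdown}. We obtain an increasing \(u\) such that the pullback of \(d\) along \(u\) is given by a pair coloring \(d'\). Moreover, \((P_{u(x)})_x\) carries \(a_0\) in case (1), and \(\Delta\) in case (2). Apply Proposition~\ref{prop:pair} to \(d'\) and the pullback of \(\Bcal\), with any \(b\) in case (2). It gives \((F_k)_k\) of some type \((p,q)\), and \((u[F_k])_k\) is an answer for \(d\) and \(\Bcal\). In case (1) its trace carries \(b\), by \eqref{eq:pair}.

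Suppose that \(Z\) meets each block of \(P\) at most once and infinitely many blocks of the trace at least twice. The points of \(Z\) in the trace lie in distinct sets \(P_{u(x)}\), so the carried coloring determines their \(c\)-colors. Choose \(z_1<\cdots<z_s\) in \(Z\), arbitrarily late, with \(z_1,z_2\) in one block of the trace and the other points in distinct later blocks. This set has color \(1\) in case (1) and color \(q\) in case (2). In case (1), where \(s\ge3\), putting \(z_2,z_3\) in one block instead gives color \(0\). In case (2), using \(s\) distinct blocks gives color \(p\). Hence \(Z\) is not almost homogeneous.
\end{proof}

The next lemma accounts for the term \(m_j-1\) in \(\kappa(w)\). The interiors of spoiled blocks act as one more level of the tree.

\begin{lemma}[A final pair stage]\label{lem:last}
Let \(r=2\) and \(n\ge m\). If \(Q\) carries \(\Delta_m\) and is spoiled over \(P'\), then some answer has a trace that is spoiled over \(P\) or over \(P'\).
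\end{lemma}
\begin{proof}
Index the intervals by \(V=\N^m\), and fix any branching system. Partition \(I_y\) according to the \(d\)-colors of the edges to the points below \(\min I_y\). There are at most \(\mu^{\min I_y}\) classes, so by \eqref{eq:rich} some class \(G_y\) is \(\mu^\mu\)-rich. For \(z<\min I_y\), let \(\bar d(z,y)\) be the common color of the edges from \(z\) to \(G_y\). Color \(z\in G_x\) by the vector
\[
 \Bigl(\lim_{y\to\Rcal_{x\restr p}}\bar d(z,y)\Bigr)_{p<m}.
\]
By richness, choose \(F_x\in\Bcal\) inside \(G_x\) on which this vector has a constant value \((\varepsilon_p(x))_{p<m}\), and on whose pairs \(d\) has a constant value \(\varepsilon_m(x)\). If \(F_x\) is a singleton, put \(\varepsilon_m(x)=0\). There are \(m+1\) functions \(\varepsilon_p\) and \(m\) colors. Hence, for some \(p<q\le m\) and \(\delta<m\),
\[
 X=\{x:\varepsilon_p(x)=\varepsilon_q(x)=\delta\}\in\Rcal_\varnothing .
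\]

Suppose \(q=m\). For \(x\in X\), the set
\[
 Z_x=\{y>x:\bar d(z,y)=\delta\text{ for all }z\in F_x\}
\]
belongs to \(\Rcal_{x\restr p}\). Take \(Y\subseteq X\) from Lemma~\ref{lem:onelevel}. Then \((F_x)_{x\in Y}\) is an answer of color \(\delta\). Its trace is a shrinking of a subsequence of \(Q\), so it is spoiled over \(P'\).

Suppose \(q<m\). Put \(u(x)=\min F_x\). The limit colors \eqref{eq:eps} of the pullback of \(d\) along \(u\) are \(\varepsilon_0,\dots,\varepsilon_{m-1}\). Choose \(\sigma\) of length \(p\) with \(X\in\Rcal_\sigma\). Lemma~\ref{lem:twolevel} gives an answer of type \((p,q)\) for the pullbacks of \(d\) and \(\Bcal\). Its image under \(u\) is an answer for \(d\) and \(\Bcal\). Since \((P_{u(x)})_x\) carries \(\Delta_m\), the trace is spoiled over \(P\), exactly as in Lemma~\ref{lem:nonunary}(2).
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:negative}
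Suppose that condition (3) of Theorem~\ref{thm:main} fails for \(w,s,n\), where \(w\) may be empty. There is a Borel map \(Q\mapsto c_Q\) from block sequences to \(\Ccal^s_n\) with the following property. If a tower for \(\Gamma\) has substitution \(\rho\) and base \(Q\), then \(\Gamma\circ\rho\) does not solve \(c_Q\).
\end{proposition}
\begin{proof}
Given a query system, we choose the responses in order. At stage \(i\), choose an answer \((F_k)_k\) for \(\alpha_i(A_{<i})\) and \(\Bcal^i\), and put \(A_i=\bigcup_kF_k\). Each \(F_k\) is a segment of \(A_i\). By (T1), some subsequence of \(Q^{i+1}\) is a shrinking of the trace. We apply the preceding lemmas to this subsequence at the next stage, starting from \(Q^1=Q\).

\smallskip\noindent\emph{All stages unary, and \(s=1\).}
Here \(n>m_1\cdots m_\ell\). Let \(c_Q\) equal \(k\bmod n\) on \(Q_k\), and \(0\) elsewhere. Each block of the current subsequence is monochromatic for \(c_Q\). Suppose that \(\nu\) colors occur on infinitely many of these blocks before stage \(i\). For some class of the coloring \(\chi\) in Lemma~\ref{lem:unary}, at least \(\nu/m_i\) colors still do so. Use this class as \(Y\). At the end more than one color remains, so \(\Gamma(\rho(A))\) is not almost homogeneous.

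\smallskip\noindent\emph{All stages unary, and \(s\ge2\).}
Let \(c_Q(z_1,\dots,z_s)\) be \(1\) if \(z_1,z_2\) lie in one block of \(Q\), and \(0\) otherwise. By Lemma~\ref{lem:unary} and (T2), we can make \(\Gamma(\rho(A))\) meet infinitely many blocks of \(Q\) twice. It is then not almost homogeneous.

\smallskip\noindent\emph{Some stage nonunary.}
Let \(j\) be the last one. One of the following three cases holds, and we define a coloring \(a_j\) accordingly.
\begin{enumerate}[label=(\alph*)]
\item \(\|w\|\le s-2\). Take \(a_j\) from Lemma~\ref{lem:nonunary}(1), with \(b\) a constant pair coloring and \((r,m)=(r_j,m_j)\). Its arity is \(r_j+1\).
\item \(\|w\|=s-1\) and \(n>m_j\). Put \(a_j=\Delta_{m_j+1}^{+(r_j-2)}\), of arity \(r_j\).
\item \(\|w\|=s-1\), \(n=m_j\), \(r_j=2\), and an earlier stage is nonunary. Put \(a_j=\Delta_{m_j}\).
\end{enumerate}
For \(i=j-1,\dots,1\), put \(a_i=a_{i+1}^*\) if \(r_i=1\). Otherwise take \(a_i\) from Lemma~\ref{lem:nonunary}(1), with \(b=a_{i+1}\) and \((r,m)=(r_i,m_i)\). Each step raises the arity by \(r_i-1\). Thus \(a_1\) has arity \(\|w\|+2\le s\) in case (a), and \(s\) in the other cases. Define \(c_Q\) so that \(Q\) carries \(a_1\), with value \(0\) on all remaining \(s\)-sets. As in the unary cases, this is Borel in \(Q\).

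By Lemmas~\ref{lem:unary} and~\ref{lem:nonunary}(1), we can arrange that the current subsequence of \(Q^i\) carries \(a_i\) for every \(i\le j\). It becomes spoiled over \(P^i\) after each nonunary stage \(i<j\), and the unary stages that follow preserve this. At stage \(j\), use Lemma~\ref{lem:nonunary}(1), Lemma~\ref{lem:nonunary}(2), or Lemma~\ref{lem:last}, in cases (a), (b), (c) respectively. The resulting subsequence of \(Q^{j+1}\) is spoiled over some \(P^i\). The remaining stages are unary, so by Lemma~\ref{lem:unary} we reach a subsequence of \(Q^{\ell+1}\) spoiled over the same \(P^i\). By (T2), the union of the blocks of \(Q^{\ell+1}\) is a subset of \(\Gamma(\rho(A))\) that is not almost homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)\(\Rightarrow\)(2) is trivial, and Section~\ref{sec:positive} proves (3)\(\Rightarrow\)(1). If (3) fails and \(\Gamma\) is Borel, take a tower for \(\Gamma\) by Proposition~\ref{prop:tower}. By Proposition~\ref{prop:negative} and \eqref{eq:subst}, \(\Gamma\) does not solve \(c_{Q^1}\). Hence (2) fails.
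\end{proof}

\section{Composite targets}\label{sec:composite}

We prove Theorem~\ref{thm:composite}. The first step assigns to each coordinate of the response map a last source stage on which it depends.

\begin{lemma}\label{lem:levels}
Let \(\Gamma=(\Gamma_1,\dots,\Gamma_k):\X^\ell\to\X^k\) be Borel. After a substitution, there are \(i_1,\dots,i_k\in\{0,\dots,\ell\}\) such that, for each \(j\):
\begin{enumerate}
\item \(\Gamma_j(A)\) depends only on \(A_{\le i_j}\);
\item for each \(1\le i\le i_j\), a Borel map sends \((A_{<i},\Gamma_j(A))\) to an infinite subset of \(A_i\), for all \(A\).
\end{enumerate}
Both properties persist under further substitutions.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, assume that each \(\Gamma_j\) extends to \(F_j:\mathcal P(\N)^\ell\to\mathcal P(\N)\), with \(F_j(D)\cap N\) depending only on \((D_i\cap N)_i\).

Fix \(i\) and \(A_{<i}\), and put \(A_0=\N\). For \(x\in\N\), consider the finite families
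\[
 \mathcal E_j(x)=\{F_j(A_{<i},D_i,\dots,D_\ell):D_i,\dots,D_\ell\subseteq[0,x]\}.
\]
Let \(x_0=\min A_{i-1}\). Let \(x_{q+1}>x_q\) be the least point of \(A_{i-1}\) such that, for every \(j\), distinct members of \(\mathcal E_j(x_q)\) differ below \(x_{q+1}\). The set \(H_i(A_{<i})=\{x_q:q\in\N\}\) is Borel in \(A_{<i}\). Call \(A\) \emph{nested} if \(A_i\subseteq H_i(A_{<i})\) for all \(i\). The recursion \(A_i=e_{H_i(A_{<i})}[B_i]\) defines a substitution \(B\mapsto A\) with nested values.

Let \(A\) be nested, and fix \(i,j\). Put
\[
 Y_q=F_j(A_{<i},A_i\cap[0,x_q],\dots,A_\ell\cap[0,x_q]).
\]
Since \(A_\ell\subseteq\cdots\subseteq A_i\subseteq H_i(A_{<i})\), the set \(Y_q\) agrees with \(\Gamma_j(A)\) below \(x_{q+1}\). It is the only member of \(\mathcal E_j(x_q)\) that does so. Therefore
\[
 C=\{x_q:q\ge1,\ Y_q\ne Y_{q-1}\}
\]
is a Borel function of \((A_{<i},\Gamma_j(A))\). If \(x_q\notin A_i\), then \(Y_q=Y_{q-1}\), so \(C\subseteq A_i\). If \(C\) is finite, then \(\Gamma_j(A)=Y_q\) for large \(q\).

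Let \(i_j(A)\) be least such that \(\Gamma_j(A)=F_j(A_{\le i_j(A)},D)\) for some tuple \(D\) of finite sets. Let \(D^j(A)\) be the first such tuple in a fixed enumeration. These are Borel maps with countably many values. By Corollary~\ref{cor:constant}, they are all constant on the range of some substitution with nested values. On this range (1) holds. If \(i\le i_j\), the minimality of \(i_j\) makes \(C\) infinite, which gives (2) on this range.

Finally, both properties can be pulled back along a substitution \(A=\rho(B)\). For (1) this is clear. For (2), the tuple \(B_{<i}\) determines \(A_{<i}\), \(E_i\) and \(u_i\). If \(C\) is an infinite subset of \(E_i\cup u_i[B_i]\), then \(u_i^{-1}[C\setminus E_i]\) is an infinite subset of \(B_i\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
For (2)\(\Rightarrow\)(1), use the stages of \(w_j\) to solve the coloring that \(c_j\) assigns to the first \(j-1\) outputs.

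Assume (1). By \eqref{eq:subst}, we may take \(\Gamma\) as in Lemma~\ref{lem:levels}. Put \(i_0=0\), and let \(w_j\) consist of the stages \(i\) with \(i_{j-1}<i\le i_j\). We show that \(w_j,s_j,n_j\) satisfy condition (3) of Theorem~\ref{thm:main} for every \(j\). The empty word never satisfies that condition, so it follows that \(i_0<i_1<\cdots<i_k\). Appending the stages after \(i_k\) to \(w_k\) then gives (2).

We first select responses that encode their queries, by the familiar coding of initial segments~\cite{DM}. For \(d\in\Ccal^r_m\), let \(T_d\) be the set of numerical codes of the pairs \((N,d\restr[N]^r)\), \(N\in\N\). The usual proof of Ramsey's theorem, with least choices throughout, gives an infinite \(d\)-homogeneous set \(H(d)\subseteq T_d\) that is Borel in \(d\). A single Borel map recovers \(d\), and hence \(H(d)\), from any infinite subset of \(H(d)\).

Suppose the condition fails for \(j\), and put \(p=i_{j-1}\) and \(q=\max(p,i_j)\). Regard \(\Gamma_j\) as a function of \(A_{\le q}\) and take a tower for it. Extend its substitution by the identity on later coordinates, and absorb it into \(\Gamma\). The conclusions of Lemma~\ref{lem:levels} are preserved, and the tower now has the identity substitution.

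Suppose \(p>0\), and consider tuples \(A\) in which, for each \(i\le p\), the set \(A_i\) has the form \(H(d)\) with \(d\in\Ccal^{r_i}_{m_i}\). By Lemma~\ref{lem:levels}(2), from \(\Gamma_{j-1}(A)\) we recover an infinite subset of \(A_1\), hence \(A_1\), then an infinite subset of \(A_2\), and so on. This gives a Borel map \(\Psi:\X\to\X^p\), made total by default values, such that
\[
 \Psi(\Gamma_{j-1}(A))=A_{\le p}
\]
for all these tuples. Using the map \(Q\mapsto c_Q\) of Proposition~\ref{prop:negative} for \(w_j,s_j,n_j\), define
\[
 c_j(X_1,\dots,X_{j-1})=c_Q,\qquad\text{where }Q=Q^{p+1}(\Psi(X_{j-1})).
\]
If \(p=0\), use \(Q=Q^1\). Let the other components of the challenge be constant. This challenge is Borel.

Given any query system, respond by \(A_i=H(\alpha_i(A_{<i}))\) for \(i\le p\). However the responses continue, the \(j\)-th target coloring is now \(c_Q\) with \(Q=Q^{p+1}(A_{\le p})\). Fixing \(A_{\le p}\) in our tower leaves a tower for \(\Gamma_j(A_{\le p},\cdot)\) with base \(Q\). Proposition~\ref{prop:negative} gives valid responses \(A_{p+1},\dots,A_q\) for which \(\Gamma_j(A)\) is not almost homogeneous for \(c_Q\). Complete them to a valid tuple by Ramsey's theorem. Thus \(\Gamma\) does not solve the challenge, contrary to (1).
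\end{proof}

\section{Stage count}\label{sec:count}

\begin{corollary}\label{cor:count}
Let \(r,m,n\ge2\) and \(s\ge1\). Put \(m'=m-1\) if \(r=2<s\), and \(m'=m\) otherwise. The least number of copies of \(\Hom^r_m\) whose composition has a Borel--Tukey morphism to \(\Hom^s_n\) is
\[
 \begin{cases}
  (s-1)/(r-1),&\text{if this is a positive integer and }n\le m',\\
  \lceil s/(r-1)\rceil,&\text{otherwise}.
 \end{cases}
\]
In particular, for \(s\ge3\) and \(n\ge2\), the relation \(\Hom^s_n\) takes exactly \(s\) binary pair stages.
\end{corollary}
\begin{proof}
A word of \(\ell\) copies has \(\|w\|=\ell(r-1)\). If \(\ell\ge1\) and this equals \(s-1\), then \(\kappa(w)=m'\). Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The case \(r=m=n=2\), \(s=3\) is the main theorem of \cite{Goto}. Theorem~\ref{thm:main} also shows that the order of the arities matters. For example, \(\Hom^2_2;\Hom^3_2\toBT\Hom^4_2\), whereas \(\Hom^3_k;\Hom^2_2\not\toBT\Hom^4_2\) for every \(k\).
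\end{remark}

\end{document}
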